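# A Geometric Characterization of Gaussian and Log-Concave Cone Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian logarithmic Minkowski problem asks which measures on the sphere are Gaussian cone measures of convex sets. Existing results give sufficient conditions only. We characterize the even measures that occur. After division by the Gaussian volume, the cone measures of symmetric convex sets are exactly the even measures that give every nonzero subspace a mass smaller than its dimension. The same criterion holds for a large class of log-concave weights. Using the recently proved logarithmic Brunn–Minkowski inequality, we show that the set is unique. We then deduce that the unnormalized problem is solvable exactly up to a critical total mass, with at least two solutions below it. Independently of that inequality, we show that every even measure of mass at most $\sqrt{2/(\pi e)}$ is a Gaussian cone measure, and that this constant is sharp. An application to simultaneous confidence intervals is included.

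## 1. Introduction

A Minkowski problem asks for a convex set whose boundary, sorted by normal direction, carries a prescribed measure. In the logarithmic Minkowski problem, each piece of boundary is weighted by the volume of the cone that joins it to the origin. Böröczky, Lutwak, Yang and Zhang (2013) solved this problem for even measures. Their *subspace concentration condition* requires that a $k$-dimensional subspace of $\mathbb R^n$ carry at most the fraction $k/n$ of the total mass, with a splitting clause in the case of equality.

Volume may be replaced by another measure (Livshyts, 2019; Kryvonos and Langharst, 2023). Huang, Xi and Zhao (2021) introduced the Gaussian Minkowski problem, and Liu (2022) extended it to an $L_p$ family whose member $p=0$ is the *Gaussian logarithmic Minkowski problem*. Gaussian measure is not homogeneous, so a multiplicative constant cannot be removed by rescaling the set. The problem therefore has a *normalized* form, in which the cone measure is divided by the measure of the set, and an *unnormalized* form.

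To our knowledge, earlier work on the logarithmic case provides only sufficient conditions. Feng, Hu and Xu (2023) and Langharst, Liu and Tang (2024) obtained solutions up to a multiplicative constant. Hu (2024) solved the unnormalized even problem under strict subspace concentration and a bound on the total mass. Uniqueness has been studied for constant data (e.g., Ivaki and Milman, 2023). For $p=1$, solutions of small Gaussian volume were constructed in the plane by Chen, Hu, Liu and Zhao (2023).

We give necessary and sufficient conditions for both forms of the even problem. The normalized problem is solvable if and only if each nonzero subspace has mass less than its dimension (Theorem 1), and its solution is unique (Theorem 2). The unnormalized problem is solvable if and only if the total mass does not exceed a critical value, which is given by a variational formula (Theorem 3). These results hold for general log-concave weights under mild assumptions. In the Gaussian case we also find the largest total mass that guarantees a solution, with or without symmetry, and with no subspace concentration hypothesis (Proposition 1). Theorems 2 and 3 use the logarithmic Brunn–Minkowski inequality, which we quote from the preprint of OpenAI (2026). Theorem 1 and Proposition 1 do not depend on it.

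Section 2 defines cone measures and works out the case of a rectangle. Section 3 states the results and compares them with the classical theory. Section 4 applies them to confidence intervals, and Section 5 lists what remains open. Proofs are collected in Appendices A–E.

## 2. Cone Measures by Thin Shells

### 2.1 Weights and Convex Sets

Let $\nu$ be a probability measure on $\mathbb R^n$ with density $e^{-V}$. The following is assumed throughout.

**Assumption 1.** The function $V:\mathbb R^n\to\mathbb R$ is even and convex, and $V(x)>V(0)$ for $x\ne0$.

It follows that $V(x)\ge c|x|-C$ for some $c,C>0$. The main example is the standard Gaussian measure $\gamma$. We write $\phi$ and $\Phi$ for the univariate standard normal density and distribution function.

Let $\mathbb S$ be the unit sphere. For a subspace $F$, put $\mathbb S_F=\mathbb S\cap F$. For a finite Borel measure $\mu$ on $\mathbb S$, write $\mu(F)=\mu(\mathbb S_F)$ and $|\mu|=\mu(\mathbb S)$.

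Let $\mathcal K$ be the class of closed, origin-symmetric convex sets with nonempty interior. A set $K\in\mathcal K$ has a support function $h_K$, a gauge $\|\cdot\|_K$, and a radial function $\rho_K=1/\|\cdot\|_K$. The set $E=\{u:h_K(u)<\infty\}$ is a subspace, and $K$ is the cylinder $(K\cap E)+E^\perp$ over the compact base $K\cap E$. We write $\mathcal K(E)$ for the sets with a given $E$. Convergence in $\mathcal K(E)$ means Hausdorff convergence of the bases.

### 2.2 The Cone Measure

Let $N_K(x)$ be the unit vector in the direction of $\nabla\|x\|_K$. On $\partial K$ it is the outer normal, defined almost everywhere. The *cone measure* of $K$ and its normalization are
$$
C_K(\omega)=\int_{\{x\in\partial K:\,N_K(x)\in\omega\}}\langle x,N_K(x)\rangle\,e^{-V(x)}\,\mathcal H^{n-1}(dx),
\qquad \bar C_K=\frac{C_K}{\nu(K)}. \tag{1}
$$
Given $\mu$, the normalized problem is to solve $\bar C_K=\mu$, and the unnormalized problem is to solve $C_K=\mu$.

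Put $q(\theta,r)=r^ne^{-V(r\theta)}$ and $q(\theta,\infty)=0$. This function is bounded and continuous. Radial projection from $\partial K$ to $\mathbb S$ has Jacobian $\langle x,N_K(x)\rangle/|x|^n$, so
$$
\int f\,dC_K=\int_{\mathbb S}f(N_K(\theta))\,q(\theta,\rho_K(\theta))\,d\theta,
\qquad
\nu(K)=\int_{\mathbb S}\int_{-\infty}^{\log\rho_K(\theta)}q(\theta,e^y)\,dy\,d\theta. \tag{2}
$$
In particular, if $X\sim\nu$, then
$$
\bar C_K(\omega)=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}
P\{\|X\|_K>1-\varepsilon,\ N_K(X)\in\omega\mid X\in K\}.
$$
Thus $\bar C_K$ records how the probability of a thin shell along $\partial K$ is divided among normal directions.

The next lemma allows the thickness of the shell to vary. It is standard for convex bodies (Huang, Lutwak, Yang and Zhang, 2016; Huang, Xi and Zhao, 2021). Appendix A gives a proof that also covers cylinders.

**Lemma 1.** *Let $E\neq\{0\}$, and let $K$ be the cylinder over a convex body in $E$ that contains the origin in its interior. Symmetry is not required.*

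i) *For a continuous function $f$ on $\mathbb S_E$, put*
$$
K_t=\{x:\langle x,u\rangle\le h_K(u)e^{tf(u)}\text{ for all }u\in\mathbb S_E\}. \tag{3}
$$
*Then $\frac{d}{dt}\nu(K_t)\big|_{t=0}=\int f\,dC_K$.*

ii) *If such cylinders $K_j$ converge to $K$, then $C_{K_j}\to C_K$ weakly.*

iii) *The support of $C_K$ spans $E$.*

### 2.3 An Illustrative Example

Take $\nu=\gamma$ and $K=[-a_1,a_1]\times[-a_2,a_2]$. The mass that $\bar C_K$ places on the pair $\{\pm e_i\}$ is $\psi(a_i)$, where
$$
\psi(a)=\frac{2a\phi(a)}{2\Phi(a)-1}=\left(\int_0^1e^{a^2(1-r^2)/2}\,dr\right)^{-1}.
$$
The function $\psi$ decreases strictly from 1 to 0. Every pair of masses in $(0,1)^2$ therefore comes from exactly one rectangle, and a mass of 1 is never reached. Under Lebesgue measure, by contrast, every rectangle gives the pair $(1,1)$.

Without normalization, the mass on $\{\pm e_1\}$ is at most $2a_1\phi(a_1)\le\sqrt{2/(\pi e)}$. Both thresholds, 1 and $\sqrt{2/(\pi e)}$, govern the general problem.

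## 3. Geometry of the Logarithmic Minkowski Problem

### 3.1 Normalized Cone Measures

Our first theorem identifies the range of the map $K\mapsto\bar C_K$. It is proved in Appendix B.

**Theorem 1.** *Let $\mu$ be a finite even Borel measure on $\mathbb S$. Under Assumption 1, there is a set $K\in\mathcal K$ with $\bar C_K=\mu$ if and only if*
$$
\mu(F)<\dim F\quad\text{for every subspace }F\ne\{0\}. \tag{4}
$$
*Any such $K$ is compact if and only if the support of $\mu$ spans $\mathbb R^n$.*

**Remark 1.** Condition (4) does not involve $V$. All weights that satisfy Assumption 1 have the same normalized cone measures, although the sets that produce them differ. The strict minimum of $V$ cannot be dropped: if $V$ is constant near the origin, a small cube gives equality in (4).

**Remark 2.** The solution is found by maximizing
$$
J_\mu(K)=\log\nu(K)-\int\log h_K\,d\mu \tag{5}
$$
over $\mathcal K(E)$, where $E$ is the span of the support of $\mu$. The use of John ellipsoids to control a functional of this type follows Böröczky et al. (2013). Necessity comes from comparing parallel sections, an argument used for volume by Henk, Schürmann and Wills (2005).

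### 3.2 Uniqueness

For origin-symmetric convex bodies $A_0,A_1$ and $0\le\lambda\le1$, define
$$
A_0^{1-\lambda}\cdot A_1^\lambda=\{x:\langle x,u\rangle\le h_{A_0}(u)^{1-\lambda}h_{A_1}(u)^\lambda\text{ for all }u\in\mathbb S\}.
$$
The logarithmic Brunn–Minkowski inequality, conjectured by Böröczky et al. (2012) and proved by OpenAI (2026), states that
$$
\operatorname{vol}(A_0^{1-\lambda}\cdot A_1^\lambda)\ge\operatorname{vol}(A_0)^{1-\lambda}\operatorname{vol}(A_1)^\lambda. \tag{6}
$$
We use (6) only as an inequality, and need nothing about its equality cases.

**Assumption 2.** On some dense open set, $V$ is twice continuously differentiable with a positive definite Hessian.

Both assumptions hold for the Gaussian measure. They also hold for the densities proportional to $\exp(-|x|^p)$ and $\exp(-\sum_i|x_i|^p)$ with $p>1$.

**Theorem 2.** *Under Assumptions 1 and 2, the map $K\mapsto\bar C_K$ is a bijection from $\mathcal K$ onto the finite even measures that satisfy (4). The preimage of $\mu$ is the unique maximizer of $J_\mu$ on $\mathcal K(E)$, where $E$ is the span of the support of $\mu$.*

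**Remark 3.** Saroglou (2016) showed that (6) transfers to all even log-concave measures, and this makes every solution a maximizer. To show that the maximizer is unique, we split $V$ into two convex parts and dilate only one of them. Assumption 2 supplies enough splittings to distinguish any two sets. The details are in Appendix C.

### 3.3 Unnormalized Cone Measures

Write a nonzero even measure as $m\sigma$, where $m>0$ and $\sigma$ is a probability measure. Let $E$ be the span of the support of $\sigma$, and define
$$
g_\sigma(a)=\sup\Big\{\nu(K):K\in\mathcal K(E),\ \int\log h_K\,d\sigma\le a\Big\},\qquad a\in\mathbb R.
$$
The next theorem is proved in Appendix D.

**Theorem 3.** *Suppose that Assumptions 1 and 2 hold, and let $\sigma$ be any even probability measure on $\mathbb S$.*

i) *For each $v\in(0,1)$, exactly one $K\in\mathcal K$ has $\nu(K)=v$ and $C_K$ proportional to $\sigma$.*

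ii) *The function $g_\sigma$ is continuously differentiable, and $g_\sigma'$ attains a positive maximum $m^*(\sigma)$.*

iii) *The solutions $K\in\mathcal K$ of $C_K=m\sigma$ are in bijection with the real roots of $g_\sigma'(a)=m$. A solution exists if and only if $m\le m^*(\sigma)$. There are at least two solutions if $m<m^*(\sigma)$.*

For the Gaussian weight, the admissible masses obey sharp explicit bounds. Put
$$
m_k=\frac{2}{\Gamma(k/2)}\Big(\frac{k}{2e}\Big)^{k/2},
$$
so that $m_1=\sqrt{2/(\pi e)}$, $m_2=2/e$, and $m_k\sim\sqrt{k/\pi}$. The following proposition is proved in Appendix E without using (6).

**Proposition 1.** *Let $\nu=\gamma$.*

i) *For every $K\in\mathcal K$ and every subspace $F$ of dimension $k\geq1$, we have $C_K(F)\le m_k$. Moreover, $|C_K|=m_n$ if and only if $K$ is the centered ball of radius $\sqrt n$.*

ii) *Every even measure $\mu$ with $|\mu|\le\sqrt{2/(\pi e)}$ equals $C_K$ for some $K\in\mathcal K$.*

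iii) *Let $\mu$ be a measure, not necessarily even, that is not concentrated on a closed hemisphere. If $|\mu|\le1/\sqrt{2\pi e}$, then $\mu=C_K$ for some convex body $K$ with the origin in its interior.*

*Neither the constant in ii) nor the constant in iii) can be increased, in any dimension.*

These results answer two questions about how the Gaussian problem relates to the classical one.

#### Question 1: Is the Classical Subspace Concentration Condition Needed?

No. By Proposition 1 ii), every even measure becomes a Gaussian cone measure after multiplication by a small constant. A line may carry any fraction of the total mass. The restrictions in (4) and in Proposition 1 i) concern the absolute mass of a subspace.

#### Question 2: Do Subspace Masses Also Decide the Unnormalized Problem?

Not when $n\ge2$. Theorem 3 and Proposition 1 give
$$
m_1\le m^*(\sigma)\le m_n,
$$
with equality on the right only for the uniform distribution. The uniform measure of mass $m_n$ is therefore a cone measure of a set in $\mathcal K$, while no other absolutely continuous even measure of that mass is. Yet all these measures assign the same mass to each subspace. Any criterion for the unnormalized problem must use finer information, as $g_\sigma$ does.

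## 4. Example: Shortest Simultaneous Confidence Intervals

Let $\hat\beta\sim\mathcal N(\beta,I_n)$, and let $u_1,\dots,u_N$ be pairwise nonparallel unit vectors. The intervals $\langle u_i,\hat\beta\rangle\pm c_i$ cover all the values $\langle u_i,\beta\rangle$ with probability $\gamma(K(c))$, where
$$
K(c)=\{x:|\langle x,u_i\rangle|\le c_i\text{ for all }i\}.
$$
Fix $\alpha\in(0,1)$ and positive weights $w_i$ that sum to one. We wish to minimize the geometric mean half-width $\prod_ic_i^{w_i}$ subject to coverage at least $1-\alpha$. The feasible set is convex in $c$, but the objective is concave, so uniqueness of the minimizer is not evident.

Let $\sigma$ put mass $w_i/2$ at each of $\pm u_i$. By Theorem 3 i), there is one set $K$ with $\gamma(K)=1-\alpha$ and $\bar C_K=s\sigma$ for some $s>0$. The choice $c_i^*=h_K(u_i)$ is feasible because $K(c^*)\supseteq K$. For any feasible $c$, Theorem 2 gives $J_{s\sigma}(K(c))\le J_{s\sigma}(K)$, and hence
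$$
\sum_iw_i\log c_i\ \ge\ \int\log h_{K(c)}\,d\sigma\ \ge\ \int\log h_K\,d\sigma=\sum_iw_i\log c_i^*.
$$
Equality throughout forces $K(c)=K$ and $c=c^*$. Thus $c^*$ is the unique optimum, and it inherits every symmetry of the problem.

For instance, consider all pairwise comparisons in a balanced one-way layout with known variance. Tukey's intervals of equal width uniquely minimize the product of the widths among all intervals of the above form, at every confidence level.

## 5. Concluding Remarks

We have characterized the cone measures of symmetric convex sets under Gaussian and more general log-concave weights. After normalization, a dimension count decides existence, and the solution is unique. Without normalization, the problem reduces to the scalar equation $g_\sigma'(a)=m$.

Two questions are not settled here. First, we prove that there are at least two solutions below the critical mass, but not that there are exactly two. That would follow if $g_\sigma'$ were strictly increasing and then strictly decreasing. Second, for measures that are not even, Proposition 1 iii) gives the sharp bound on total mass that guarantees a solution, but it is not a characterization.

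## Appendix A: Proof of Lemma 1

For $\theta\notin E^\perp$,
$$
\|\theta\|_{K_t}=\max_{u\in\mathbb S_E}\frac{\langle\theta,u\rangle}{h_K(u)}e^{-tf(u)}>0.
$$
Let $u_t$ be a maximizer. At $t=0$, each maximizer $u$ gives a subgradient $u/h_K(u)$ of the gauge at $\theta$. For almost every $\theta$ the gauge is differentiable. In that case $u_0=N_K(\theta)$ is the only maximizer, and $u_t\to u_0$ by compactness. Moreover,
$$
-tf(u_0)\le\log\|\theta\|_{K_t}-\log\|\theta\|_K\le-tf(u_t).
$$
Hence $\log\rho_{K_t}(\theta)$ has derivative $f(N_K(\theta))$ at $t=0$, and its difference quotients are bounded by $\max|f|$. Part i) follows from (2) by dominated convergence.

In ii), the gauges are convex functions that converge pointwise. Their gradients therefore converge almost everywhere, and (2) applies again.

For iii), let $F$ be the span of the support of $C_K$. All normals lie in $E$, so $F\subseteq E$. By (2), the gradient of the gauge lies in $F$ almost everywhere. The gauge is Lipschitz, so it is invariant under translations in $F^\perp$. Thus $K+F^\perp=K$, which gives $E\subseteq F$. ∎

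## Appendix B: Proof of Theorem 1

The last assertion of the theorem follows from Lemma 1 iii). The measure $\mu=0$ corresponds to $K=\mathbb R^n$, and we exclude this case below.

### B.1 Necessity

Let $K\in\mathcal K$, and let $F$ be a subspace of dimension $k\ge1$ with orthogonal projection $P$. Put $L=PK$ and
$$
K^t=\{x\in K:Px\in e^{-t}L\},\qquad t\ge0.
$$
The gauge of $K^t$ is $\max\{\|x\|_K,e^t\|Px\|_L\}$, and always $\|Px\|_L\le\|x\|_K$. If $u=N_K(\theta)$ lies in $F$, then
$$
\|\theta\|_K=\frac{\langle\theta,u\rangle}{h_K(u)}=\frac{\langle P\theta,u\rangle}{h_L(u)}\le\|P\theta\|_L.
$$
For these directions, $\rho_{K^t}(\theta)=e^{-t}\rho_K(\theta)$. It follows from (2) that
$$
C_K(F)\le\liminf_{t\downarrow0}t^{-1}\{\nu(K)-\nu(K^t)\}. \tag{7}
$$

For $y\in F$, define
$$
p(y)=\int_{K\cap(y+F^\perp)}e^{-V}d\mathcal H^{n-k}
=\int_{V(0)}^\infty e^{-a}\,\mathcal H^{n-k}\big(A_a\cap(y+F^\perp)\big)\,da,
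$$
where $A_a=K\cap\{V\le a\}$. Each $A_a$ is a symmetric convex body. By Brunn's concavity theorem, its section volumes are nonincreasing along rays from the origin, and so is $p$.

Moreover, $p$ is not constant on any initial segment of a ray. To see this, fix $y\neq0$. The bodies $A_a$ shrink to $\{0\}$ as $a\downarrow V(0)$, so there are $V(0)<a_1<a_2$ with $y\notin PA_{a_2}$. For small $r>0$, the point $ry$ lies in the interior of $PA_{a_1}$. For every $a\in[a_1,a_2]$, the section at $ry$ then has positive measure while the section at $y$ is empty. Hence $p(ry)>p(y)$.

In polar coordinates on $F$,
$$
\nu(K^t)=\int_{\mathbb S_F}\int_0^{e^{-t}\rho_L(\theta)}p(r\theta)r^{k-1}\,dr\,d\theta.
$$
The function $r^kp(r\theta)$ is bounded and tends to zero as $r\to\infty$. So (7) and dominated convergence give
$$
C_K(F)\le\int_{\mathbb S_F}b(\theta)\,d\theta,\qquad
b(\theta)=\lim_{r\uparrow\rho_L(\theta)}r^kp(r\theta). \tag{8}
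$$
Since $r\mapsto p(r\theta)$ is nonincreasing and not constant on $(0,\rho_L(\theta))$,
$$
b(\theta)<k\int_0^{\rho_L(\theta)}p(r\theta)r^{k-1}\,dr
$$
for every $\theta\in\mathbb S_F$. Integration gives $C_K(F)<k\,\nu(K)$, which is (4).

### B.2 Sufficiency

Let $\mu$ satisfy (4), let $E$ be the span of its support, and put $d=\dim E$. For a subspace $F\subseteq E$, write $F^\delta=\{u\in\mathbb S_E:\operatorname{dist}(u,F)\le\delta\}$. We claim that there are $\delta,\eta\in(0,1)$ such that
$$
\mu(F^\delta)\le(1-\eta)\dim F\ \text{ for all }F\subseteq E,
\qquad
\mu(\mathbb S_E\setminus F^\delta)\ge\eta\ \text{ for all }F\subsetneq E. \tag{9}
$$
The case $F=\{0\}$ is immediate. If $F_j\to F$ in a Grassmannian and $\delta_j\to0$, then $\limsup_j\mu(F_j^{\delta_j})\le\mu(F)$. By compactness, failure of (9) would therefore give either a nonzero $F$ with $\mu(F)\ge\dim F$, or a proper subspace of $E$ that carries all of $\mu$. Both are excluded.

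Take $K\in\mathcal K(E)$. By John's theorem, there is a centered ellipsoid $\mathcal E$ in $E$ with $\mathcal E\subseteq K\cap E\subseteq\sqrt d\,\mathcal E$. Let its semi-axes be $a_1\le\dots\le a_d$, in orthonormal directions $e_1,\dots,e_d$. Complete these directions to an orthonormal basis of $\mathbb R^n$. In these coordinates $e^{-V(x)}\le C\exp(-c\sum_i|x_i|)$, with constants independent of the basis. Hence
$$
\log\nu(K)\le C-\sum_{i=1}^d\log^+(1/a_i). \tag{10}
$$

For $r>0$, let $F_r=\operatorname{span}\{e_i:a_i\le r\}$. Since $h_K(u)^2\ge\sum_ia_i^2\langle u,e_i\rangle^2$, we have $h_K>\delta r$ on $\mathbb S_E\setminus F_r^\delta$. Also $F_r\neq E$ when $r<a_d$. By (9),
$$
\begin{aligned}
\int\log\frac{h_K}{\delta}\,d\mu
&=\int_1^\infty\mu\{h_K>\delta r\}\frac{dr}r-\int_0^1\mu\{h_K\le\delta r\}\frac{dr}r\\
&\ge\eta\log^+a_d-(1-\eta)\int_0^1\dim F_r\,\frac{dr}r\\
&=\eta\log^+a_d-(1-\eta)\sum_{i=1}^d\log^+(1/a_i).
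\end{aligned}
$$
Together with (10), this gives
$$
J_\mu(K)\le C'-\eta\log^+a_d-\eta\log^+(1/a_1). \tag{11}
$$
Along a maximizing sequence, the bases are therefore contained in a fixed ball of $E$ and contain another fixed ball. Blaschke's selection theorem and the continuity of $J_\mu$ yield a maximizer $K\in\mathcal K(E)$.

Let $f$ be even and continuous on $\mathbb S_E$, and define $K_t$ by (3). Since $h_{K_t}\le h_Ke^{tf}$, maximality implies
$$
\log\nu(K_t)-t\int f\,d\mu\le\log\nu(K)
$$
for all real $t$, with equality at $t=0$. Lemma 1 i) gives $\int f\,d\bar C_K=\int f\,d\mu$. Both measures are even and supported in $\mathbb S_E$, so $\bar C_K=\mu$. This last argument applies to every maximizer. ∎

## Appendix C: Proof of Theorem 2

### C.1 An Inequality with a Dilation Parameter

The following lemma extends the transfer argument of Saroglou (2016).

**Lemma 2.** *Let $U,W$ be finite even convex functions on $\mathbb R^n$, with $U(x)\to\infty$ as $|x|\to\infty$. Define*
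$$
I(K,\tau)=\int_Ke^{-U(x)-W(e^\tau x)}\,dx.
$$
*Let $K_0,K_1\in\mathcal K(E)$ and $0<\lambda<1$. Let $K_\lambda$ be given by (3) with $K=K_0$ and $f=\log(h_{K_1}/h_{K_0})$. Then, for all real $\tau_0,\tau_1$ and $\tau_\lambda=(1-\lambda)\tau_0+\lambda\tau_1$,*
$$
I(K_\lambda,\tau_\lambda)\ge I(K_0,\tau_0)^{1-\lambda}I(K_1,\tau_1)^\lambda.
$$

*Proof.* For $i\in\{0,\lambda,1\}$, put
$$
A_i(a,b)=K_i\cap\{U\le a\}\cap e^{-\tau_i}\{W\le b\}.
$$
Then $I(K_i,\tau_i)=\iint e^{-a-b}\operatorname{vol}A_i(a,b)\,da\,db$.

Suppose that $A_0=A_0(a_0,b_0)$ and $A_1=A_1(a_1,b_1)$ have positive volume. They are then symmetric convex bodies. Let $M=A_0^{1-\lambda}\cdot A_1^\lambda$, and let $a_\lambda,b_\lambda$ be the corresponding convex combinations. Clearly $M\subseteq K_\lambda$. The arithmetic–geometric mean inequality and the convexity of $U$ and $W$ give
$$
M\subseteq(1-\lambda)A_0+\lambda A_1\subseteq\{U\le a_\lambda\},
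$$
$$
e^{\tau_\lambda}M=(e^{\tau_0}A_0)^{1-\lambda}\cdot(e^{\tau_1}A_1)^\lambda
\subseteq(1-\lambda)e^{\tau_0}A_0+\lambda e^{\tau_1}A_1\subseteq\{W\le b_\lambda\}.
$$
Thus $M\subseteq A_\lambda(a_\lambda,b_\lambda)$. By (6),
$$
\operatorname{vol}A_\lambda(a_\lambda,b_\lambda)\ge\operatorname{vol}(A_0)^{1-\lambda}\operatorname{vol}(A_1)^\lambda.
$$
This also holds when either volume on the right is zero. The Prékopa–Leindler inequality in the variables $(a,b)$ completes the proof. ∎

We will differentiate $I$ in $\tau$. The contribution of the ray through $\theta$ is $\int\alpha(y)\beta(y+\tau)\,dy$, where
$$
\alpha(y)=e^{ny-U(e^y\theta)}\mathbb I\{y\le\log\rho_K(\theta)\},\qquad\beta(y)=e^{-W(e^y\theta)}.
$$
The function $\alpha$ is bounded uniformly in $\theta$. The function $\beta$ is nonincreasing and locally Lipschitz, with $\int|\beta'|\le e^{-W(0)}$. Each ray integral is therefore continuously differentiable in $\tau$, with a uniformly bounded derivative. Consequently,
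$$
\partial_\tau I(K,0)=-\int_K\langle x,\nabla W(x)\rangle\,e^{-U(x)-W(x)}\,dx, \tag{12}
$$
and this integral is finite.

### C.2 Every Solution Is a Maximizer

Suppose $\bar C_K=\mu$. By Lemma 1 iii), $K\in\mathcal K(E)$. The case $E=\{0\}$ is trivial, so assume $E\ne\{0\}$.

For $L\in\mathcal K(E)$, apply Lemma 2 to $K$ and $L$ with $U=W=V/2$ and $\tau_0=\tau_1=0$. This gives
$$
\log\nu(K_\lambda)\ge(1-\lambda)\log\nu(K)+\lambda\log\nu(L).
$$
Differentiating at $\lambda=0$ by Lemma 1 i), we obtain
$$
\int\log(h_L/h_K)\,d\mu\ge\log\nu(L)-\log\nu(K).
$$
Hence $J_\mu(K)\ge J_\mu(L)$.

### C.3 The Maximizer Is Unique

Let $K$ and $L$ both be maximizers, and let $M$ be their midpoint $K_{1/2}$ in the sense of Lemma 2. Since $h_M\le\sqrt{h_Kh_L}$ and $J_\mu(M)\le J_\mu(K)=J_\mu(L)$, we have $\nu(M)^2\le\nu(K)\nu(L)$.

Let $V=U+W$ be any splitting allowed in Lemma 2. For every $\tau$,
$$
I(K,\tau)I(L,-\tau)\le I(M,0)^2=\nu(M)^2\le I(K,0)I(L,0).
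$$
The left side is thus largest at $\tau=0$. By (12),
$$
\frac1{\nu(K)}\int_K\langle x,\nabla W\rangle\,d\nu=\frac1{\nu(L)}\int_L\langle x,\nabla W\rangle\,d\nu. \tag{13}
$$

Suppose $K\ne L$, say $K\not\subseteq L$. By Assumption 2, there is an open ball $B\subseteq K\setminus L$ on which $V$ is twice continuously differentiable with a positive definite Hessian. By symmetry, the same holds for $-B$.

Let $\zeta$ be smooth with compact support in $B$, and put $\tilde\zeta(x)=\zeta(x)+\zeta(-x)$. For small $\varepsilon>0$, the functions $V/2\pm\varepsilon\tilde\zeta$ are locally convex at every point, and hence convex. Apply (13) with $W=V/2+\varepsilon\tilde\zeta$ and with $W=V/2$, and subtract. Since $\tilde\zeta$ is supported in $K\setminus L$, we obtain
$$
\int_B\langle x,\nabla\zeta(x)\rangle\,e^{-V(x)}\,dx=0.
$$
As $\zeta$ is arbitrary, integration by parts shows that $\langle x,\nabla V(x)\rangle=n$ on $B$. Differentiating this identity in the direction $x$ gives
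$$
n+\langle x,\nabla^2V(x)x\rangle=0,
$$
which is impossible. Hence $K=L$. Together with Appendix B and Section C.2, this proves Theorem 2. ∎

## Appendix D: Proof of Theorem 3

Let $s^*=\min\{\dim F/\sigma(F):\sigma(F)>0\}$. The minimum is attained because $F\mapsto\sigma(F)$ is upper semicontinuous on each Grassmannian. We have $1\le s^*\le n$, and $s\sigma$ satisfies (4) exactly when $s<s^*$.

For $0<s<s^*$, let $K(s)$ be the unique set with $\bar C_{K(s)}=s\sigma$. By Theorems 1 and 2, these are all the sets whose cone measure is a positive multiple of $\sigma$. Put
$$
v(s)=\nu(K(s)),\qquad a(s)=\int\log h_{K(s)}\,d\sigma.
$$

*Continuity.* The constants in (11) for $\mu=s\sigma$ can be chosen uniformly for $s$ in a compact subinterval of $(0,s^*)$. Thus, if $s_j\to s\in(0,s^*)$, the sets $K(s_j)$ lie in a compact subset of $\mathcal K(E)$. Every limit point maximizes $J_{s\sigma}$ and so equals $K(s)$. Hence $v$ and $a$ are continuous.

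*Monotonicity.* Let $s<t$. The sets $K(s)$ and $K(t)$ are distinct, and each is the unique maximizer of its own functional. This gives
$$
s\{a(s)-a(t)\}<\log v(s)-\log v(t)<t\{a(s)-a(t)\}. \tag{14}
$$
Therefore $a$ and $v$ are strictly decreasing.

*The limit $s\downarrow0$.* Let $B_R$ be the cylinder over the ball of radius $R$ in $E$. Maximality gives
$$
\log v(s)-s\,a(s)\ge\log\nu(B_R)-s\log R. \tag{15}
$$
By monotonicity, $a(s)$ is bounded below as $s\downarrow0$. Hence $\liminf v(s)\ge\nu(B_R)$ for every $R$, and $v(s)\to1$.

Since $\nu$ has a positive density, centered slabs of a fixed width have measure bounded away from 1. So $\min_{\mathbb S_E}h_{K(s)}\to\infty$, and $a(s)\to\infty$.

*The limit $s\uparrow s^*$.* Suppose that $v(s)$ stays bounded away from zero. By (10), there is an $r_0>0$ with $h_{K(s)}\ge r_0$. Suppose the base of $K(s)$ contains the point $Rw$, where $|w|=1$. Then $h_{K(s)}(u)\ge R|\langle u,w\rangle|$. The second part of (9) uses only that the support spans $E$, so it holds for $\sigma$. Applied to $E\cap w^\perp$, it yields
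$$
a(s)\ge\log r_0+\eta\log^+(\delta R/r_0).
$$
Because $a$ is decreasing, the bases stay bounded as $s\uparrow s^*$. A subsequence then converges to some $K\in\mathcal K(E)$, and Lemma 1 ii) gives $\bar C_K=s^*\sigma$. This contradicts Theorem 1. Hence $v(s)\to0$, and (15) with $R=1$ shows that $a(s)\to-\infty$.

*Conclusion.* The function $v$ is a bijection from $(0,s^*)$ onto $(0,1)$, which proves i).

The function $a$ is a homeomorphism from $(0,s^*)$ onto $\mathbb R$. Maximality of $K(s)$ gives $g_\sigma(a(s))=v(s)$. By (14), $\log g_\sigma$ has derivative $s$ at $a(s)$. Therefore
$$
g_\sigma'(a(s))=s\,v(s),\qquad C_{K(s)}=s\,v(s)\,\sigma.
$$
The function $s\mapsto s\,v(s)$ is continuous and positive, and it tends to zero at both ends of $(0,s^*)$. Parts ii) and iii) follow from the intermediate value theorem. ∎

## Appendix E: Proof of Proposition 1

### E.1 Upper Bounds and Sharpness

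When $\nu=\gamma$, the function $p$ of Section B.1 satisfies $p(y)\le(2\pi)^{-k/2}e^{-|y|^2/2}$. By (8),
$$
C_K(F)\le\frac{2\pi^{k/2}}{\Gamma(k/2)}\,\max_{r>0}\frac{r^ke^{-r^2/2}}{(2\pi)^{k/2}}=m_k.
$$
By (2), $|C_K|=m_n$ holds exactly when $\rho_K=\sqrt n$ almost everywhere. This proves i).

By i), an even measure with mass greater than $m_1$ on a single line is not the cone measure of any $K\in\mathcal K$. So the constant in ii) is sharp.

For any convex body with the origin in its interior, (1) gives
$$
C_K(\{u\})\le h_K(u)\,\phi(h_K(u))\le\phi(1)=1/\sqrt{2\pi e}.
$$
An atom of mass slightly above $\phi(1)$, plus a small multiple of the uniform measure, shows that the constant in iii) is sharp.

### E.2 Existence

We maximize a functional under a lower bound on Gaussian volume, a device from the theory of the Gaussian Minkowski problem (cf. Huang, Xi and Zhao, 2021; Liu, 2022). Assume $\mu\ne0$. The two cases are treated together with the following notation.

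- In case ii), $E$ is the span of the support of $\mu$, $\beta=2\Phi(1)-1$, and $\kappa=2\phi(1)$. The class $\mathcal A$ consists of the sets $K\in\mathcal K(E)$ with $\gamma(K)\ge\beta$.
- In case iii), $E=\mathbb R^n$, $\beta=\Phi(1)$, and $\kappa=\phi(1)$. The class $\mathcal A$ consists of all convex bodies with $\gamma(K)\ge\beta$.

In both cases $|\mu|\le\kappa$. Comparison with a supporting slab or half-space shows that $h_K\ge1$ for every $K\in\mathcal A$.

We first claim that
$$
K\in\mathcal A\ \text{ and }\ \gamma(K)=\beta\quad\Longrightarrow\quad|C_K|\ge\kappa. \tag{16}
$$
In case ii), we use the S-inequality of Latała and Oleszkiewicz (1999). It states that if a closed symmetric convex set $K$ has the same Gaussian measure as a centered slab $S$, then $\gamma(tK)\ge\gamma(tS)$ for all $t\ge1$. Here this reads $\gamma(tK)\ge2\Phi(t)-1$.

In case iii), $K$ contains the unit ball, so $tK$ contains the $(t-1)$-neighborhood of $K$. The Gaussian isoperimetric inequality (Borell, 1975) states that the $r$-neighborhood of a set of measure $\Phi(a)$ has measure at least $\Phi(a+r)$. Hence $\gamma(tK)\ge\Phi(t)$.

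In either case, differentiating at $t=1$ and using Lemma 1 i) with $f=1$ proves (16).

For $\tau\in[1/2,1)$, consider
$$
H_\tau(K)=\gamma(K)-\tau\int\log h_K\,d\mu,\qquad K\in\mathcal A.
$$
The measure $\mu$ is not concentrated on a closed hemisphere of $\mathbb S_E$. By compactness, there are $\delta,\eta>0$ such that $\mu\{u:\langle u,w\rangle>\delta\}\ge\eta$ for all $w\in\mathbb S_E$. If the base of $K$ contains a point of norm $R$, then
$$
H_\tau(K)\le1-\tfrac12\eta\log^+(\delta R).
$$
Comparison with one fixed member of $\mathcal A$, followed by Blaschke's theorem, shows that $H_\tau$ has a maximizer $K^{(\tau)}$. Its base is bounded uniformly in $\tau$.

Suppose $\gamma(K^{(\tau)})=\beta$. By (16), the derivative of $t\mapsto H_\tau(e^tK^{(\tau)})$ at zero is at least $\kappa-\tau|\mu|>0$, which contradicts maximality. Hence $\gamma(K^{(\tau)})>\beta$.

The perturbations (3) therefore remain in $\mathcal A$ for small $|t|$, where $f$ is taken to be even in case ii). As in Section B.2, the first-order condition gives
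$$
C_{K^{(\tau)}}=\tau\mu.
$$
Finally, let $\tau\uparrow1$ along a sequence for which $K^{(\tau)}$ converges to some $K\in\mathcal A$. Lemma 1 ii) gives $C_K=\mu$. ∎
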